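\documentclass[12pt,twoside]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{defn}[thm]{{\sc Definition}}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}

\title[Fujiki Relation]{Fujiki relation without the period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a short proof of the Fujiki relation on a projective
 symplectic variety, and compute the index of its Beauville-Bogomolov
 form. Both results come from the Leibniz rule for a derivation of the
 cohomology ring of a resolution. The same derivation gives the
 Riemann-Roch formula.
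\end{abstract}

\maketitle

\section{Introduction}
 The varieties studied in this note are the following.
\begin{defn}
 A normal complex projective variety $Z$ of dimension $2n>0$ is called
 symplectic if its smooth locus carries a nondegenerate holomorphic
 $2$-form whose pull-back to a resolution $\nu : Y \to Z$ extends to a
 holomorphic $2$-form $\sigma$ on $Y$.
\end{defn}

\noindent
 In \cite[Theorem 4.7]{fujiki}, Fujiki showed that the top
 self-intersection of a class of degree two on an irreducible symplectic
 manifold is proportional to the $n$-th power of the Beauville-Bogomolov
 form \cite{beauville1}. In \cite[Theorem 8]{namikawa}, Namikawa carried
 this form over to singular varieties. In \cite[Theorem 1.2]{matsushita},
 Matsushita obtained the Fujiki relation and the index for it, assuming
 that $Z$ is $\QQ$-factorial, that the singular locus has large
 codimension, and that $h^{1}(\OO_{Z})=0$ and $h^{2}(\OO_{Z})=1$.
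 We give a new proof of his theorem, which needs only the last of these
 assumptions.

\begin{thm}\label{main}
 Let $Z$ be a projective symplectic variety of dimension $2n$ with
 $\dim H^{2}(Z,\OO_{Z})=1$. Scale $\sigma$ so that
 $\int_{Y}(\sigma\bs)^{n}=1$. For $\alpha\in H^{2}(Z,\CC)$, put
 $\tilde{\alpha}:=\nu^{*}\alpha$ and
$$
 q_{Z}(\alpha):=\frac{n}{2}\int_{Y}(\sigma\bs)^{n-1}\tilde{\alpha}^{2}
 +(1-n)\int_{Y}\sigma^{n}\bs^{n-1}\tilde{\alpha}
       \int_{Y}\sigma^{n-1}\bs^{n}\tilde{\alpha}.
$$
 Then
$$
 \int_{Z}\alpha^{2n}=\binom{2n}{n}\,q_{Z}(\alpha)^{n}.
$$
 On $H^{2}(Z,\RR)$, the form $q_{Z}$ is real and has index
 $(3,b_{2}(Z)-3)$.
\end{thm}

\noindent
{\scshape Remark 1. \quad}
 The earlier proofs for singular $Z$ that we know all depend on the local
 Torelli theorem. One shows that $Z$ has unobstructed deformations whose
 periods fill an open subset of the quadric $q_{Z}=0$, and deduces the
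 relation from this. Matsushita and Kirschner \cite{kirschner} take this
 route. Schwald \cite[Theorem 2]{schwald} removes the assumptions on the
 singularities by applying Matsushita's result to a terminal model.
 Bakker and Lehn \cite[Sections 4 and 5]{bl2} prove unobstructedness and
 the local Torelli theorem for locally trivial deformations, which covers
 K\"{a}hler varieties as well. The proof below does not deform $Z$. It
 needs no minimal models, no extension theorem for differential forms and
 no Hodge-Riemann relations on a singular space. Apart from three general
 facts on resolutions, recalled in (2.1), it uses only the classical Hodge
 theory of one projective manifold.

\noindent
{\scshape Remark 2. \quad}
 Our derivation is the contraction with a class in $H^{1}(Y,T_{Y})$, the
 operator by which Griffiths \cite{griffiths} described the differential
 of a period map. The closest precedent is the theorem of Verbitsky
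 \cite{verbitsky1,verbitsky2} and of Looijenga and Lunts \cite{ll} that
 $\mathfrak{so}(H^{2})$ acts by derivations on the cohomology of a
 hyperk\"{a}hler manifold. Such contractions belong to this action, which
 they construct from hyperk\"{a}hler metrics. Our observation is that the
 contractions can be constructed directly on a resolution, although
 $\sigma$ degenerates there, and that they alone imply both assertions of
 Theorem \ref{main}.

\noindent
{\scshape Remark 3. \quad}
 We have defined $q_{Z}$ with Beauville's coefficients, as in
 \cite{schwald}. The formula printed in \cite{matsushita} has $n$ and
 $1-2n$ in place of $n/2$ and $1-n$, and does not fix the scale of the
 $2$-form. Evaluated with the $2$-form $t\sigma$, $t>0$, on
 $\tilde{\alpha}=a\sigma+w+b\bs$ with $w$ of type $(1,1)$, it gives
$$
 t^{2n-2}\Bigl(2q_{Z}(\alpha)+\bigl(2n-2-(2n-1)t^{2n}\bigr)ab\Bigr).
$$
 If $t^{2n}=(2n-2)/(2n-1)$, this is a positive multiple of $q_{Z}$, and
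 Theorem \ref{main} gives the statement as printed. At any other scale the
 printed coefficients have to be corrected, since the Fujiki relation
 determines the quadratic form up to a scalar.

\medskip
\noindent
 The method also proves \cite[Theorem 1.3]{matsushita}, whose smooth case
 is in \cite{huybrechts}.

\begin{thm}\label{main2}
 For $Z$ as in Theorem \ref{main}, there are constants
 $a_{0},\dots,a_{n}$ such that
$$
 \chi(Z,\OO_{Z}(D))=\sum_{k=0}^{n}a_{k}\,q_{Z}(D)^{k}
$$
 for every Cartier divisor $D$ on $Z$.
\end{thm}

\noindent
 Section 2 contains the whole proof of Theorem \ref{main}.
 Theorem \ref{main2} is treated in Section 3.

\section{Proof of Theorem \ref{main}}
\noindent
(2.1) Any two resolutions are dominated by a third, so $q_{Z}$ does not
 depend on the choice of $\nu$. We take $\nu:Y\to Z$ to be the functorial
 resolution. It is projective, and it is an isomorphism over the smooth
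 locus $Z_{reg}$. We work in the classical topology and quote three facts.
\begin{enumerate}
 \item[(a)] A symplectic variety has rational singularities:
       $\nu_{*}\OO_{Y}=\OO_{Z}$ and $R^{i}\nu_{*}\OO_{Y}=0$ for $i>0$
       \cite[Proposition 1.3]{beauville2}.
 \item[(b)] For any projective variety with rational singularities,
       $\nu^{*}$ embeds $H^{2}(Z,\QQ)$ in $H^{2}(Y,\QQ)$ as a Hodge
       substructure whose complexification contains $H^{2,0}(Y)$
       (\cite[Lemma 2.1]{bl1}, after \cite[(12.1.3)]{km}).
 \item[(c)] For the functorial resolution of any normal variety,
       $\nu_{*}T_{Y}$ is reflexive (\cite[Corollary 4.7]{gkk}; see also
       \cite[Theorem 4.2]{gk}). By GAGA, so is the analytic direct image.
       Thus, for $V\subset Z$ open, every holomorphic vector field on
       $V\cap Z_{reg}$ extends to $\nu^{-1}(V)$.
\end{enumerate}
 By (a), $h^{0,2}(Y)=1$, so $H^{2,0}(Y)=\CC\sigma$ and
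 $H^{0,2}(Y)=\CC\bs$. By (b), we may regard $H^{2}(Z,\CC)$ as a subspace
 of $H^{2}(Y,\CC)$, and
$$
 H^{2}(Z,\CC)=\CC\sigma\oplus W\oplus\CC\bs,
 \qquad W:=H^{2}(Z,\CC)\cap H^{1,1}(Y).
$$
 For $x,y\in H^{1,1}(Y)$, put
 $q(x,y):=\frac{n}{2}\int_{Y}(\sigma\bs)^{n-1}xy$ and $q(x):=q(x,x)$.
 Sorting the terms in the definition of $q_{Z}$ by type, we find
\begin{equation}\label{form}
 q_{Z}(a\sigma+w+b\bs)=ab+q(w)\qquad (a,b\in\CC,\ w\in W).
\end{equation}

\noindent
(2.2) We attach a derivation to each element of $W$.
\begin{lem}\label{key}
 For every $w\in W$, there is a derivation $\delta$ of the $\CC$-algebra
 $H^{*}(Y,\CC)$ which maps each $H^{r,s}(Y)$ to $H^{r-1,s+1}(Y)$ and
 satisfies
$$
 \delta\sigma=w,\qquad \delta\bs=0,\qquad
 \delta x=-2q(w,x)\,\bs\quad\mbox{for all } x\in H^{1,1}(Y).
$$
\end{lem}
\noindent
{\scshape Proof. \quad}
 Represent $w$ by a closed $(1,1)$-form $\eta$ on $Y$. Since $w$ comes
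 from $Z$, each point of $Z$ has a neighbourhood $V$ such that
 $\eta=d\beta$ on $\nu^{-1}(V)$. Then $\dbar\beta^{0,1}=0$. As
 $R^{1}\nu_{*}\OO_{Y}=0$, we have $\beta^{0,1}=\dbar f$ after shrinking
 $V$. The form $\beta-df$ has type $(1,0)$, and $\eta=\dbar(\beta-df)$.
 Hence there are a finite open cover $\{V_{i}\}$ of $Z$ and $(1,0)$-forms
 $\beta_{i}$ on $Y_{i}:=\nu^{-1}(V_{i})$ with $\dbar\beta_{i}=\eta$.

 The $1$-forms $\beta_{i}-\beta_{j}$ are holomorphic. Write $\iota$ for
 the interior product. Over $Z_{reg}$, where $\sigma$ is nondegenerate,
 the equation
$$
 \iota(v_{ij})\sigma=\beta_{i}-\beta_{j}
$$
 determines a holomorphic vector field $v_{ij}$, and
 $v_{ik}-v_{jk}=v_{ij}$. By (c), $v_{ij}$ extends to $Y_{i}\cap Y_{j}$,
 and both identities persist by continuity. Take a partition of unity
 $\{\rho_{k}\}$ subordinate to $\{Y_{k}\}$. On $Y_{i}$, define a smooth
 vector field and an operator on smooth forms by
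$$
 u_{i}:=\sum_{k}\rho_{k}v_{ik},\qquad
 \delta:=\dbar\circ\iota(u_{i})+\iota(u_{i})\circ\dbar .
$$
 The difference $u_{i}-u_{j}=v_{ij}$ is holomorphic, so its interior
 product anticommutes with $\dbar$. Therefore $\delta$ does not depend on
 $i$. It has bidegree $(-1,1)$ and commutes with $\dbar$. Being the
 anticommutator of two odd derivations, it satisfies
 $\delta(\phi\wedge\psi)=\delta\phi\wedge\psi+\phi\wedge\delta\psi$.
 So it induces a derivation of the Dolbeault cohomology ring of $Y$, which
 is $H^{*}(Y,\CC)$ by the Hodge decomposition. As forms,
$$
 \delta\sigma=\dbar\Bigl(\beta_{i}-\sum_{k}\rho_{k}\beta_{k}\Bigr)
 =\eta-\dbar\Bigl(\sum_{k}\rho_{k}\beta_{k}\Bigr).
$$
 Thus $\delta\sigma=w$ in cohomology.

 For reasons of type, $\delta\bs=0$ and $\delta x=c\bs$ for some
 $c\in\CC$. The class $\sigma^{n}\bs^{n-1}x$ has type $(2n+1,2n-1)$, so it
 is zero. Applying $\delta$ to it, we get
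$$
 n(\sigma\bs)^{n-1}wx+c(\sigma\bs)^{n}=0 .
$$
 Integration over $Y$ gives $c=-2q(w,x)$.
\qed

\noindent
{\scshape Remark 4. \quad}
 The first paragraph of the proof shows directly that
 $W\subset H^{1}(Z,\nu_{*}\Omega^{1}_{Y})$, which is part of
 \cite[Corollary 2.3]{bl1}. Lifting of vector fields is used in \cite{bgl}
 to resolve locally trivial families simultaneously.

\medskip
\noindent
(2.3) {\scshape Proof of the Fujiki relation. \quad}
 Both sides are homogeneous polynomials of degree $2n$ in $\alpha$, so we
 may assume that $\alpha=\sigma+w+b\bs$ with $w\in W$. The derivation
 $\delta$ attached to $w$ is nilpotent. Hence $e^{-\delta}$ is a ring
 automorphism of $H^{*}(Y,\CC)$. It is the identity on $H^{4n}(Y,\CC)$,
 because $H^{2n-1,2n+1}(Y)=0$. By Lemma \ref{key},
$$
 e^{-\delta}\sigma=\sigma-w-q(w)\bs,\qquad
 e^{-\delta}w=w+2q(w)\bs,\qquad e^{-\delta}\bs=\bs .
$$
 (These are the formulas of an Eichler transvection.) Together with
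 (\ref{form}), they give
\begin{equation}\label{normal}
 e^{-\delta}\alpha=\sigma+q_{Z}(\alpha)\bs .
\end{equation}
 Therefore
$$
 \int_{Z}\alpha^{2n}=\int_{Y}\alpha^{2n}
 =\int_{Y}\bigl(\sigma+q_{Z}(\alpha)\bs\bigr)^{2n}
 =\binom{2n}{n}q_{Z}(\alpha)^{n}.
$$
\qed

\noindent
(2.4) {\scshape Computation of the index. \quad}
 By (\ref{form}), $H^{2}(Z,\RR)$ is the orthogonal sum of the plane
 $\{a\sigma+\bar{a}\bs\}$, on which $q_{Z}=|a|^{2}$, and the space
 $W_{\RR}$ of real classes in $W$, on which $q_{Z}=q$ is real. It suffices
 to show that $q$ takes a positive value on $W_{\RR}$ and is negative
 definite on a subspace of codimension at most one.

 The hyperplane class $A\in W_{\RR}$ of a projective embedding of $Z$ is
 represented on $Y$ by the pull-back $\theta$ of the Fubini-Study form.
 The top form $\sigma^{n-1}\wedge\bs^{n-1}\wedge\theta^{2}$ is positive on
 the dense open set $\nu^{-1}(Z_{reg})$, since there $\theta$ is
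 K\"{a}hler and $\sigma^{n-1}$ does not vanish. Hence $q(A)>0$.

 Now fix a K\"{a}hler class $\kappa$ on $Y$, and let $w\in W_{\RR}$ be a
 nonzero class with $q(w,\kappa)=0$. The derivation attached to $w$
 satisfies $\delta\kappa=0$. The classes $\sigma\kappa^{2n-1}$ and
 $\sigma w\kappa^{2n-2}$ have type $(2n+1,2n-1)$, so they are zero.
 Applying $\delta$ to them, we get
$$
 w\kappa^{2n-1}=0,\qquad
 w^{2}\kappa^{2n-2}=2q(w)\,\sigma\bs\kappa^{2n-2}.
$$
 The first equation says that $w$ is primitive. The Hodge-Riemann
 relations on the manifold $Y$ give $\int_{Y}w^{2}\kappa^{2n-2}<0$ and
 $\int_{Y}\sigma\bs\kappa^{2n-2}>0$. So $q(w)<0$ by the second equation,
 and Theorem \ref{main} is proved.
\qed

\section{Riemann-Roch formula}
\noindent
(3.1) The next lemma is the infinitesimal form of the classical fact that
 Chern classes keep their Hodge type in a family. We check it by means of
 the symmetry of the Atiyah class (compare \cite{kapranov}).
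\begin{lem}\label{chern}
 The derivation constructed in Lemma \ref{key} annihilates the Chern
 classes of $Y$.
\end{lem}
\noindent
{\scshape Proof. \quad}
 The forms $\dbar u_{i}$ glue to a $\dbar$-closed $(0,1)$-form $v$ with
 values in $T_{Y}$. In local coordinates, write
 $v=\sum_{c}v^{c}\otimes\partial/\partial z^{c}$. Then $\delta$ kills
 functions and the $d\bar{z}^{c}$, and $\delta(dz^{c})=v^{c}$. Choose a
 K\"{a}hler metric on $Y$, with Christoffel symbols
 $\Gamma^{a}_{bc}=\Gamma^{a}_{cb}$. Its curvature $R$ and the covariant
 derivative $S:=\nabla^{1,0}v$ are global forms with values in
 $\operatorname{End}(T_{Y})$, given locally by
$$
 R^{a}_{b}=\sum_{c}\dbar\Gamma^{a}_{cb}\wedge dz^{c},\qquad
 S^{a}_{b}=\frac{\partial v^{a}}{\partial z^{b}}
           +\sum_{c}\Gamma^{a}_{bc}v^{c}.
$$
 Thus $\delta R^{a}_{b}=\dbar S^{a}_{b}$. Since $\dbar R=0$, we have
$$
 \delta\tr(R^{m})=m\,\dbar\tr(S\wedge R^{m-1})\qquad (m\ge 1).
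$$
 The Chern classes are polynomials in the classes of the forms
 $\tr(R^{m})$, and the lemma follows.
\qed

\noindent
(3.2) {\scshape Proof of Theorem \ref{main2}. \quad}
 Let $\td_{j}\in H^{j,j}(Y)$ be the components of the Todd class of $Y$.
 For $\alpha$ and $\delta$ as in (2.3), Lemma \ref{chern} shows that
 $e^{-\delta}$ fixes each $\td_{j}$. By (\ref{normal}),
$$
 \int_{Y}\alpha^{m}\td_{2n-m}
 =\int_{Y}\bigl(\sigma+q_{Z}(\alpha)\bs\bigr)^{m}\td_{2n-m}.
$$
 This is zero for odd $m$, and equals
 $\binom{2k}{k}q_{Z}(\alpha)^{k}\int_{Y}(\sigma\bs)^{k}\td_{2n-2k}$ for
 $m=2k$. By homogeneity and continuity, the left side takes these values
 for every $\alpha\in H^{2}(Z,\CC)$. By (a),
 $\chi(Z,\OO_{Z}(D))=\chi(Y,\nu^{*}\OO_{Z}(D))$. The
 Hirzebruch-Riemann-Roch theorem on $Y$ now gives the assertion, with
$$
 a_{k}=\frac{1}{(k!)^{2}}\int_{Y}(\sigma\bs)^{k}\td_{2n-2k}.
$$
\qed

\end{document}
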